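\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[P\'olya--Szeg\H o theorems in three dimensions]
{P\'olya--Szeg\H o theorems in three dimensions:\\ the cube and the regular dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\in\{6,12\}$. We prove that the regular solid with $N$ faces uniquely
maximizes Dirichlet torsional rigidity among tangential polyhedra of given volume
with at most $N$ faces, with an explicit deficit in terms of surface area.
Near the regular solid we remove the tangency assumption. For the Dirichlet
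condition and for every positive Robin parameter, the cube and the regular
dodecahedron are strict local maximizers, with quadratic stability, among all
convex polyhedra of the same volume with at most $N$ faces. The proofs use a
rational bound for the energy of a tetrahedral cell, convexity in two dihedral
angles, and a covering by cells of equal height. They need no computer assistance.
The global problem without tangency remains open.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $P\subset\R^3$ and $\beta\in(0,\infty]$, let $u_P$ solve
\[
-\Delta u=1\quad\text{in }P,\qquad \partial_\nu u+\beta u=0\quad\text{on }\partial P,
\]
where $\beta=\infty$ means $u=0$ on $\partial P$. The torsional rigidity of $P$ is
\begin{equation}\label{eq:T}
\T_\beta(P):=\int_Pu_P
=\max_{v\in H^1(P)}\Big\{2\int_Pv-\int_P|\nabla v|^2-\beta\int_{\partial P}v^2\Big\}.
\end{equation}
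When $\beta=\infty$, test functions vanish on the Dirichlet boundary, boundary
terms containing $\beta$ are omitted, and $1/\beta=0$. The quotient
$\T_\beta(P)/|P|$ is the mean temperature of a uniformly heated body cooled through
its surface. Under dilation, $\T_\beta(rP)=r^5\T_{\beta r}(P)$.

Balls maximize $\T_\beta$ at fixed volume; see \cite{PS}, and \cite{BG} for finite
$\beta$. In the plane, P\'olya and Szeg\H o conjectured that the regular polygon
takes the place of the disk when the number of sides is prescribed. Gui, Hu and Li
\cite{GHL} proved this for tangential polygons, and Gui, Hu, Li and Yang
\cite{GHLY} obtained the Robin version, from which the present paper starts.
Bogosel, Bucur and Fragal\`a \cite{BBFloc} proved local optimality among convex
polygons. The planar problem has since been solved completely, by Wang \cite{W1}
and Bogosel, Bucur and Fragal\`a \cite{BBF} for $\beta=\infty$, and by Chen, Cheng
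and Yang \cite{CCY} and Wang \cite{W2} for finite $\beta$. For the first eigenvalue
see \cite{Li,W1,W2}.

In space, the model is the theorem of Goldberg \cite{Go} and Fejes T\'oth \cite{FT}.
It states that the regular tetrahedron, the cube and the regular dodecahedron have
the least surface area among convex polyhedra of given volume with at most $4$, $6$
and $12$ faces, respectively. One expects the same solids to maximize $\T_\beta$.
For tetrahedra and $\beta=\infty$ this follows from Steiner symmetrization, which
does not preserve the other two classes. For the analogous eigenvalue problem,
D\'iaz-Avalos and Laurain \cite{DL} give numerical evidence, and Osting and Viator
\cite{OV} study the local optimality of the cube. We know of no earlier proof of
the optimality of the dodecahedron for Dirichlet torsion, even locally. Its torsion
function is not explicit, and the planar argument, which rests on convexity in a
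single angle, does not apply.

A convex polyhedron is \emph{tangential} if all its faces touch one inscribed ball.
By Lindel\"of's theorem \cite{Lin}, the isoperimetric problem above reduces to this
class. Throughout the paper $N\in\{6,12\}$, and $R_{N,V}$ is the regular solid with
$N$ faces and volume $V$. We write $S(\cdot)$ for surface area. Our first result
allows every combinatorial type.

\begin{theorem}\label{thm:global}
Let $P$ be a tangential polyhedron of volume $V$ with at most $N$ faces, and put
$\varrho=S(R_{N,V})/S(P)$. Then
\begin{equation}\label{eq:global}
\T_\infty(R_{N,V})-\T_\infty(P)\ge
\frac{\T_\infty(R_{N,V})}3\,(1-\varrho)^2\,(3+6\varrho+4\varrho^2+2\varrho^3),
\end{equation}
with equality if and only if $P$ is congruent to $R_{N,V}$.
\end{theorem}

\begin{corollary}
Up to rigid motions, the cube and the regular dodecahedron are the only maximizers
of $\T_\infty$ among tangential polyhedra of given volume with at most six and at
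most twelve faces, respectively.
\end{corollary}

The second result assumes no tangency and covers all boundary parameters. Let
$d(P)$ be the least Hausdorff distance from $P$ to a congruent copy of $R_{N,V}$.

\begin{theorem}\label{thm:local}
For every $V>0$ and $\beta\in(0,\infty]$ there are $\varepsilon,c>0$ such that
\[
\T_\beta(R_{N,V})-\T_\beta(P)\ge c\,d(P)^2
\]
for every convex polyhedron $P$ of volume $V$ with at most $N$ faces and
$d(P)<\varepsilon$.
\end{theorem}

These theorems fall short of the full conjecture. We do not prove global optimality
without tangency, nor Theorem~\ref{thm:global} for finite $\beta$.

We now describe the proof. Following the mixed-cell method of \cite{GHL,GHLY}, we
cut a tangential polyhedron of inradius one into tetrahedra and put Neumann
conditions on the cuts. A typical cell has height one over a right triangle with
legs $a,b$. We transport the unknown optimal flux of the regular solid to this cell
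and mix it with an explicit vertical flux. The mean torsion of the cell is then at
most a constant multiple of
\[
\frac{3k}2-\frac{\Theta}{1+pa^2+qb^2},\qquad k=1+\frac5\beta,
\]
with equality for the regular cell. We cannot compute $\Theta,p,q$, but the
minimality of the flux confines them to a small explicit set. For $\beta=\infty$
and all parameters in that set, the resulting lower bound for a multiple of the
volume minus the torsion is convex in two dihedral angles. The cells are then
summed with Euler's formula, as in \cite{Go,FT}. For Theorem~\ref{thm:local} we
cover the polyhedron by overlapping cells of equal height and show that each
overlap has a favorable sign. Coverings of this kind come from Solynin and
Zalgaller \cite{SZ}. They were used for planar torsion, together with weighted
distances to the sides, in \cite{BBFloc}.

Section~\ref{sec:cells} introduces the cells, and Section~\ref{sec:flux} bounds
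their energy. Section~\ref{sec:convex} proves the angular convexity and
Theorem~\ref{thm:global}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}.
Section~\ref{sec:limits} discusses small Robin parameters and the remaining problem.

\section{Polyhedra and mixed tetrahedral cells}\label{sec:cells}

For linearly independent $v_1,v_2\in\R^2$, the \emph{cell} $C=C(v_1,v_2)$ is the
tetrahedron with apex $(0,0,1)$ whose base $\Gamma$ is the triangle $0v_1v_2$ in the
plane $X_3=0$. Let $\alpha$ be the angle between $v_1$ and $v_2$, and let $\Omega$
be the solid angle at the apex. Define
\[
\T^{\rm Mix}_\beta(C):=\max_{v}\Big\{2\int_Cv-\int_C|\nabla v|^2-\beta\int_\Gamma v^2\Big\},
\qquad e(C):=\frac{15\,\T_\beta^{\rm Mix}(C)}{|C|}.
\]
We call the cell \emph{right} or \emph{obtuse} if the angle of $\Gamma$ at $v_1$ is
right or obtuse. A right cell is congruent to
\[
D(a,b):=\{X\in\R^3:\ 0<X_3<X_2/a<X_1/b<1\},\qquad a,b>0,
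\]
which is a translate of the cell with $v_1=(0,-a)$ and $v_2=(-b,-a)$. Its vertices
are $0$, $M=(b,0,0)$, $K=(b,a,0)$ and the apex $O=(b,a,1)$. If $\gamma$ is its
dihedral angle along $[0,O]$, then
\begin{equation}\label{eq:angles}
a^2=\frac{\sin^2\alpha}{\cos^2\gamma}-1,\qquad b=a\tan\alpha,\qquad
\Omega=\alpha+\gamma-\frac\pi2 .
\end{equation}
Thus right cells are smoothly parametrized by the convex set
$\mathcal A=\{(\alpha,\gamma)\in(0,\pi/2)^2:\alpha+\gamma>\pi/2\}$.

Let $R$ be the regular solid with $N$ faces and inradius one, and put $u=u_R$. Its
planes of symmetry cut it into $12(N-2)$ copies of a cell $D_0=D(a_0,b_0)$, with
\begin{equation}\label{eq:model}
\gamma_0=\frac\pi3,\qquad 12(N-2)\alpha_0=2\pi N,\qquad 12(N-2)\Omega_0=4\pi .
\end{equation}
We place $R$ so that $D_0$ is one of these copies. With $m:=a_0^2/2+b_0^2/6$, the
data are
\[
\begin{array}{c|cccc}
 &\alpha_0&a_0^2&b_0^2&2m\\\hline
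N=6&\pi/4&1&1&4/3\\
N=12&\pi/5&(3-\sqrt5)/2=0.3819\ldots&(5-2\sqrt5)a_0^2=0.2016\ldots&0.4491\ldots
\end{array}
\]
The function $u$ is smooth on $\overline R$ away from the edges, and $u\in H^2(R)$
by convexity \cite[Section~3.2]{Gr}. By symmetry its normal derivative vanishes on
the three lateral faces of $D_0$. Hence it solves the mixed problem on $D_0$, and
\begin{equation}\label{eq:exact}
e_0:=e(D_0)=15\,\T_\beta(R)/|R| .
\end{equation}

\begin{proposition}\label{prop:cut}
A tangential polyhedron $P$ of inradius one with $N'$ faces can be cut into at most
$12(N'-2)$ right or obtuse cells $C_i$ such that
\[
\sum_i\alpha_i=2\pi N',\qquad\sum_i\Omega_i=4\pi,\qquad
\T_\beta(P)\le\sum_i\T^{\rm Mix}_\beta(C_i).
\]
\end{proposition}

\begin{proof}
Each tangency point lies in the relative interior of its face. Join it to the
vertices of that face. Split each resulting triangle along the altitude from the
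tangency point if the foot is interior to the edge, and otherwise leave it whole.
The cones from the incenter over these triangles are right or obtuse cells. There
are at most four for each edge, and Euler's formula gives at most $3(N'-2)$ edges.
The angle sums are clear. The inequality follows by restricting $u_P$ to each cell.
\end{proof}

\section{A rational bound for the cell energy}\label{sec:flux}

We use the complementary energy principle, as is done for planar cells in
\cite{W1,CCY}. A \emph{flux} on a cell $C$ is a field $\sigma=(\sigma',\sigma_3)\in L^2(C)$
with $\operatorname{div}\sigma=-1$ that is tangent to the lateral faces. If
$\beta<\infty$, we also require $\sigma_3|_\Gamma\in L^2(\Gamma)$. Equivalently,
\begin{equation}\label{eq:flux}
\int_C\sigma\cdot\nabla v+\int_\Gamma\sigma_3v=\int_Cv
\end{equation}
for all test functions $v$. Put
\[
\|\sigma\|^2:=\frac{15}{|C|}\Big(\int_C|\sigma|^2+\frac1\beta\int_\Gamma\sigma_3^2\Big)
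=\|\sigma'\|^2+\|\sigma_3\|^2,
\]
where the boundary term is counted in $\|\sigma_3\|^2$. By \eqref{eq:flux}, the
scalar product of any flux with the gradient of the mixed torsion function equals
$e(C)$. That gradient is itself a flux, so $e(C)=\min_\sigma\|\sigma\|^2$.

Testing \eqref{eq:flux} with functions of $X_3$ shows that $\sigma_3$ has mean
$(1-X_3)/3$ on each horizontal section. So the interior and boundary parts of
$\|\sigma_3\|^2$ are at least $1$ and $5/\beta$, respectively, and
\begin{equation}\label{eq:vertical}
\|\sigma_3\|^2=k+\Big\|\sigma_3-\frac{1-X_3}3\Big\|^2,\qquad k:=1+\frac5\beta .
\end{equation}

Two explicit fluxes on $D_0$ play the role of the two spectral moments in
\cite{GHLY}:
\[
\sigma^{\rm v}=(0,0,X_2/a_0-X_3),\qquad\sigma^{\rm r}=(O-X)/3 .
\]
Integration gives $\|\sigma^{\rm v}\|^2=3k/2$ and $\|(\sigma^{\rm r})'\|^2=m$. By
\eqref{eq:vertical}, the flux $(1-t)\sigma^{\rm v}+t\sigma^{\rm r}$ has squared norm
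$k+(1-t)^2k/2+t^2m$. Minimizing in $t$ yields
\begin{equation}\label{eq:e0upper}
e_0\le\frac{3k}2-\frac{k/2}{1+2m/k}\le k+m .
\end{equation}

Write $u_j=\partial_ju$ and, on $D_0$,
\[
\psi_1=\frac{u_2}{a_0}-\frac{u_1}{b_0},\qquad\psi_2=\frac{u_1}{b_0},\qquad
B=\frac{3k}2-e_0>0,\qquad W=\|\sigma_3^{\rm v}-u_3\|^2 .
\]
Since $\langle\sigma^{\rm v},\nabla u\rangle=e_0$, we have
$B=\|\sigma^{\rm v}-\nabla u\|^2=W+\|\nabla'u\|^2$, where $\nabla'u=(u_1,u_2)$.
The vertical component of $\sigma^t:=(1-t)\sigma^{\rm v}+t\nabla u$ has squared norm
$3k/2-2tB+t^2W$. This is at least $k$ for every real $t$. Therefore $W>0$ and
\begin{equation}\label{eq:Theta}
\Theta:=B^2/W\le k/2 .
\end{equation}
Finally, put
\[
m_{ij}=\frac{15}{W|D_0|}\int_{D_0}\psi_i\psi_j,\qquad
Z(v_1,v_2)=\sum_{i,j=1}^2m_{ij}\,v_i\cdot v_j,\qquad
p=\sum_{i,j=1}^2m_{ij},\qquad q=m_{22}.
\]
For the right cell $D(a,b)$ we have $Z=pa^2+qb^2$. In particular
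$Z_0:=pa_0^2+qb_0^2=\|\nabla'u\|^2/W$.

\begin{proposition}\label{prop:rational}
Every cell satisfies
\begin{equation}\label{eq:rational}
e\big(C(v_1,v_2)\big)\le\frac{3k}2-\frac{\Theta}{1+Z(v_1,v_2)},
\end{equation}
with equality for $D_0$.
\end{proposition}

\begin{proof}
Take the affine map from $D_0$ onto the cell that sends $O$ to the apex and
$K,M,0$ to $0,v_1,v_2$. It preserves $X_3$, and it multiplies volume and base area
by the same factor. So it carries the vector field $\sigma^t$ to a flux. The
vertical component is unchanged, and the horizontal component becomes
$-t(\psi_1v_1+\psi_2v_2)$. The squared norm is $3k/2-2tB+t^2W(1+Z)$, and minimizing
in $t$ gives \eqref{eq:rational}. For $D_0$ we have $W(1+Z_0)=B$, so the right side
is $e_0$.
\end{proof}

\begin{lemma}\label{lem:param}
For every $\beta\in(0,\infty]$,
\begin{equation}\label{eq:param}
0\le3q\le p,\qquad Z_0\le2m/k,\qquad m_{11}\ge q .
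\end{equation}
If $\beta=\infty$, then also $m_{12}\ge0$ and $e_0\ge1+7/80$.
\end{lemma}

\begin{proof}
The bound on $Z_0$ follows from $e_0=3k/2-\Theta/(1+Z_0)$, \eqref{eq:e0upper} and
\eqref{eq:Theta}.

Apply \eqref{eq:rational} to $D_0$ with $v_1$ and $v_2$ exchanged. The tetrahedron
is the same, so $Z(v_2,v_1)\ge Z(v_1,v_2)$. This reads $(m_{11}-m_{22})b_0^2\ge0$.

Next parametrize the segments of $D_0$ parallel to the $X_1$-axis by
$X_1=b_0-\tau b_0(1-X_2/a_0)$, $0<\tau<1$, and let a bar denote the mean in $\tau$.
For smooth $v$ we have $\partial_2\bar v=\overline{\partial_2v+\tau(b_0/a_0)\partial_1v}$.
Testing \eqref{eq:flux} for $\nabla u$ with $\bar v$ therefore shows that
\[
\big(\tau(b_0/a_0)\overline{u_2},\ \overline{u_2},\ \overline{u_3}\big)
\]
is a flux. By Jensen's inequality its squared norm is at most
$\frac{b_0^2}{3a_0^2}\|u_2\|^2+\|u_2\|^2+\|u_3\|^2$. Minimality of $\nabla u$ gives
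$\|u_1\|^2\le\frac{b_0^2}{3a_0^2}\|u_2\|^2$, which is $3q\le p$.

Now let $\beta=\infty$, and let $\mathbf n$ be normal to a plane of symmetry of $R$.
In the half $R\cap\{\mathbf n\cdot(X-O)<0\}$ the function $\partial_{\mathbf n}u$ is
harmonic and belongs to $H^1$. It vanishes on the plane. On the rest of the boundary
it equals $(\mathbf n\cdot\nu)\partial_\nu u\ge0$, by convexity and symmetry. Hence
it is nonnegative. Applied to the two vertical faces of $D_0$, this gives
$\psi_1,\psi_2\ge0$, so $m_{12}\ge0$.

For the last bound, use $e_0\ge2\langle\sigma^{\rm r},\nabla v\rangle-\|\nabla v\|^2$ with
\[
v=t\,g(X_3)X_2/a_0+f(X_3),\qquad g(z)=z(1-z)^2 .
\]
Choose $f$ with $f(0)=0$ so that $\partial_3v$ has mean $(1-z)/3$ on the section
$X_3=z$. On that section $1-X_2/a_0$ has mean $2(1-z)/3$ and variance $(1-z)^2/18$,
and $z$ has density $3(1-z)^2$. Thus
\begin{align*}
e_0&\ge1+20t\int_0^1g(1-z)^3\dd z
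-t^2\int_0^1\Big(\frac{45}{a_0^2}g^2(1-z)^2+\frac52g'^2(1-z)^4\Big)\dd z\\
&=1+\frac{10}{21}t-\frac5{28}\Big(1+\frac1{a_0^2}\Big)t^2 ,
\end{align*}
where $g=g(z)$. The best $t$ gives $e_0\ge1+\frac{20}{63}\frac{a_0^2}{1+a_0^2}>1.0877$
for both solids.
\end{proof}

By \eqref{eq:param}, the point $(kp,kq)$ lies in the triangle with vertices
\begin{equation}\label{eq:triangle}
(0,0),\qquad(1,\tfrac13),\qquad(p_1,0),\qquad p_1:=2m/a_0^2 .
\end{equation}
Here $p_1=4/3$ for the cube and $p_1=1.1759\ldots$ for the dodecahedron. In
particular $q\le1/3$.

\section{Angular convexity and the global comparison}\label{sec:convex}

Define
\[
e_{\rm in}=\frac{15}{|R|}\int_R|\nabla u|^2,\qquad
\mu=\frac{4e_0+e_{\rm in}}3,\qquad\lambda=\frac{\mu-3k/2}{\Theta},
\]
so that $\mu=5e_0/3$ when $\beta=\infty$. Proposition~\ref{prop:rational} gives
\begin{equation}\label{eq:lagr}
6|C|\big(\mu-e(C)\big)\ge\Theta\,|\det(v_1,v_2)|\Big(\lambda+\frac1{1+Z}\Big),
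\end{equation}
with equality for $D_0$. For right cells, the right side is the function
\[
\Phi(\alpha,\gamma):=\Theta\,ab\Big(\lambda+\frac1{1+pa^2+qb^2}\Big)
\]
on $\mathcal A$. To study its Hessian we abbreviate
\begin{gather*}
x=a^2,\qquad y=b^2,\qquad n=1+x,\qquad w=1+x+y,\qquad s=1+Z,\\
H=\lambda s^2+1,\qquad\widetilde H=H-\tfrac12(3p-q)n,\qquad\vartheta=1-\frac{4qw}{sH}.
\end{gather*}

\begin{lemma}\label{lem:hessian}
We have $\Phi_\gamma>0$, and the Hessian of $\Phi$ is positive definite, at every
point where
\begin{equation}\label{eq:criterion}
H\ge\tfrac12,\qquad\vartheta>0,\qquad3sH>4(p+Z),\qquad
\vartheta\widetilde H>\frac{4(p-q)qxy}s .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\Theta=1$. From \eqref{eq:angles} we obtain $\sqrt w=\tan\alpha\tan\gamma$ and
\[
\Phi_\gamma=\frac{2n\sqrt w\,H}{s^2},\qquad
\Phi_\alpha=(x+y)\Big(\lambda+\frac1s-\frac{2qy}{s^2}\Big)+\frac{2nH}{s^2}.
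\]
Regard these as functions of $(x,y)$. With $j=2/(sH)$,
\[
g_1:=\partial_x\log\Phi_\gamma=\frac1n+\frac1{2w}-jp,\qquad
g_2:=\partial_y\log\Phi_\gamma=\frac1{2w}-jq=\frac\vartheta{2w}>0 .
\]
Since $x+y\ge xw/n$,
\begin{equation}\label{eq:ray}
xg_1+yg_2\ge x(g_1-g_2)+\frac{xw}ng_2=\frac xn\Big(\frac32-j(p+Z)\Big)>0 .
\end{equation}
Increasing $\gamma$ at fixed $\alpha$ dilates $(x,y)$, so $\Phi_{\gamma\gamma}>0$.

The field $g_1\partial_y-g_2\partial_x$ is tangent to the level curves of
$\Phi_\gamma$. By \eqref{eq:ray} it increases $y/x=\tan^2\alpha$. Along such a curve,
$\mathrm d\Phi_\alpha/\mathrm d\alpha=\det D^2\Phi/\Phi_{\gamma\gamma}$. It remains
to show that the field increases $\Phi_\alpha$. Differentiating and then regrouping,
we find
\begin{align*}
s^2(g_1\partial_y-g_2\partial_x)\Phi_\alpha
&=(g_1-g_2)\Big(\frac{Hy}w+px-qy\Big)
+(x+y)\Big(pg_2-3qg_1+\frac{4qy}s(qg_1-pg_2)\Big)\\
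&=\frac y{nw}\Big(\vartheta\widetilde H-\frac{4(p-q)qxy}s\Big)
+(p-3q)\,x\Big(g_1+\frac{2(p-q)y}{sw}\Big).
\end{align*}
The first term is positive by hypothesis. For the second,
\[
w\Big(g_1+\frac{2(p-q)y}{sw}\Big)
=\Big(\frac32-jpn\Big)+y\Big(\frac1n+\frac{2(p-q)}s-jp\Big).
\]
We have $jpn\le j(p+Z)<3/2$, so the first bracket is positive and $1/n>2jp/3$. Also
$2(p-q)/s\ge4p/(3s)\ge jp/3$, because $3q\le p$ and $H\ge1/2$. So the second bracket
is positive as well.
\end{proof}

\begin{proposition}\label{prop:convex}
The inequalities \eqref{eq:criterion} hold
\begin{enumerate}
\item[(i)] on all of $\mathcal A$ if $\beta=\infty$;
\item[(ii)] at $(\alpha_0,\gamma_0)$ for every $\beta\in(0,\infty]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $k=1$ and $\Theta\le1/2$. We have
$\lambda=\Theta^{-1}(\frac53e_0-\frac32)=\Theta^{-1}-\frac5{3(1+Z_0)}$, so
Lemma~\ref{lem:param} gives
\begin{equation}\label{eq:lambda}
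\lambda\ge\frac58,\qquad\lambda\ge\lambda_*(Z_0):=2-\frac5{3(1+Z_0)} .
\end{equation}
In particular $H>4/3$. By the arithmetic--geometric mean inequality and $q\le1/3$,
\[
\lambda s^2+\frac{4(1-q)}s\ge3\big(4\lambda(1-q)^2\big)^{1/3}>3 ,
\]
that is, $sH>4(q+Z)$. Since $q+Z=qw+(p-q)x$, it follows that
\begin{equation}\label{eq:theta}
\vartheta>0,\qquad\vartheta\,(q+Z)\ge(p-q)x .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\widetilde H>4qy\,(q+Z)/s .
\end{equation}
Use $4qy/s\le4Z/s\le s$ and $\max\{\frac32,4Z/s\}\le\frac49(4+Z)$. As $Z=px+qy$,
the left side of \eqref{eq:claim} minus the right side is at least
\[
\Pi(Z):=\lambda(1+Z)^2+1-\tfrac12(3p+q)-qZ-\tfrac49Z(4+Z).
\]
For fixed $Z\ge0$ this is affine in $(p,q,\lambda)$, decreasing in $p$ and $q$, and
increasing in $\lambda$. It is positive for all $Z\ge0$ in each of the following
cases.
\[
\begin{array}{c|l}
(p,q,\lambda)&\quad72\,\Pi(Z)\\\hline
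(1/2,\,1/6,\,5/8)&57-50Z+13Z^2\\
(2/3,\,0,\,5/8)&45-38Z+13Z^2\\
(1,\,1/3,\,5/6)&12-32Z+28Z^2\\
(6/5,\,0,\,5/6)&12/5-8Z+28Z^2\\
(4/3,\,0,\,7/6)&12+40Z+52Z^2
\end{array}
\]
If $Z_0\le m$, then $(p,q)$ lies in the triangle \eqref{eq:triangle} scaled by
$1/2$, and the first two rows apply. If $Z_0\ge m$, then $(p,q)$ lies in the
trapezoid with vertices $(\frac12,\frac16)$, $(\frac{p_1}2,0)$, $(1,\frac13)$,
$(p_1,0)$. Since $\lambda_*$ is concave, it suffices to check these vertices with
$\lambda=\lambda_*(Z_0)$. For both solids $\lambda_*(m)>5/8$. For the dodecahedron
$\lambda_*(2m)>5/6$ and $p_1<6/5$, while for the cube $\lambda_*(2m)=9/7$. So the
table covers all vertices, and \eqref{eq:claim} follows.

Now \eqref{eq:theta} and \eqref{eq:claim} give the last inequality in
\eqref{eq:criterion}. Moreover $\widetilde H>0$ implies $3H>4p$, and hence
$3sH=3H+3HZ>4(p+Z)$.

(ii) At the regular cell $Z=Z_0$, $\Theta/s=B$ and $\Theta/s^2=W$. Therefore
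$WH=\mu-e_0-WZ_0$. By \eqref{eq:vertical} and the sentence preceding it,
$e_0\ge k+WZ_0$ and $e_{\rm in}\ge1+WZ_0$. Using \eqref{eq:Theta}, we get
\[
H\ge\frac{k+1}{3W}-\frac{Z_0}3\ge\frac23\Big(1+\frac1k\Big)s^2-\frac{Z_0}3 .
\]
Write $Z_0=2mt$, so that $0\le t\le1/k$. Then
\[
H\ge\frac23+\Big(\frac23+2m\Big)t+\frac83m(1+m)t^2
\ge\Big(\frac23+2m+\frac83\sqrt{m(1+m)}\Big)t .
\]
In particular $H\ge2/3$. The last coefficient exceeds $4.8$ for the cube and $2.5$
for the dodecahedron.

The point $(p,q)$ lies on the segment from $t(1,\frac13)$ to $t(p_1,0)$, so
\[
\tfrac12(3p-q)n+4qy\le t\max\{\tfrac43w,\tfrac32p_1n\}.
\]
This maximum is $4$ for the cube and less than $2.44$ for the dodecahedron. Hence
$\widetilde H>4qy$. Since $3q\le p$, this implies $H>4qw$ and $3H>4(p+Z)$.
Consequently $\vartheta>Z/s\ge(p-q)x/s$, and all of \eqref{eq:criterion} follows.
\end{proof}

For the rest of this section let $\beta=\infty$. Write the tangent plane of $\Phi$
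at $(\alpha_0,\gamma_0)$ as
\[
\ell(\alpha,\Omega)=A_2\Omega+A_1\alpha+A_0,\qquad A_2=\Phi_\gamma(\alpha_0,\gamma_0)>0 .
\]
By strict convexity, $\Phi>\ell$ except at the point of tangency. The function
$\Phi$ extends continuously by zero to the boundary points with $\Omega=0$ and
$0<\alpha<\pi/2$. Along a segment from $(\alpha_0,\gamma_0)$ to such a point,
$\Phi-\ell$ is strictly increasing. Thus
\begin{equation}\label{eq:signs}
A_1\alpha+A_0<0\quad(0<\alpha<\pi/2),\qquad A_0\le0 .
\end{equation}
The same plane also bounds the obtuse cells.

\begin{lemma}\label{lem:obtuse}
Let $\beta=\infty$. Every right or obtuse cell satisfies
$6|C|(\mu-e(C))\ge\ell(\alpha,\Omega)$, with equality only for the right cell with
angles $(\alpha_0,\gamma_0)$.
\end{lemma}

\begin{proof}
Only obtuse cells remain. Fix $\alpha$ and put $r_i=|v_i|$,
$\rho_i=(1+r_i^2)^{1/2}$ and $G=r_1r_2\sin\alpha$. With $s=1+Z(v_1,v_2)$ and
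$H=\lambda s^2+1$, consider
\[
\Psi(r_1,r_2)=\Theta G(\lambda+s^{-1})-A_2\Omega
\]
on a compact set $\{0\le r_1\le r_2\cos\alpha,\ r_2\le L\}$ containing the given
cell. Right cells correspond to $r_1=r_2\cos\alpha>0$, and there
$\Psi\ge A_1\alpha+A_0$. By \eqref{eq:signs} the same bound holds when $r_1=0$. In
view of \eqref{eq:lagr}, it suffices to show that no point with
$0<r_1<r_2\cos\alpha$ is a minimum of $\Psi$.

Let $Y(t)=((1-t)v_1+tv_2,1)\in\R^3$. From $\Omega=\int_\Gamma(1+|\xi|^2)^{-3/2}\dd\xi$
we get $r_i\partial_{r_i}\Omega=GI_i$, where
\[
I_1=\int_0^1(1-t)|Y|^{-3}\dd t,\qquad I_2=\int_0^1t|Y|^{-3}\dd t .
\]
The vector $I_1Y(0)+I_2Y(1)=\int_0^1Y|Y|^{-3}\dd t$ is a multiple of the integral of
$Y/|Y|$ with respect to the angle swept by $Y$. So it bisects that angle, which
means that $\rho_1I_1=\rho_2I_2$.

At a minimum, shrinking $(r_1,r_2)$ cannot decrease $\Psi$. Hence
\[
0\ge(r_1\partial_{r_1}+r_2\partial_{r_2})\Psi=G\big(2\Theta Hs^{-2}-A_2(I_1+I_2)\big).
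\]
Using this and $m_{11}\ge q$, we obtain
\begin{align*}
(r_1\partial_{r_1}-r_2\partial_{r_2})\Psi
&=G\Big(\frac{2\Theta}{s^2}(qr_2^2-m_{11}r_1^2)-A_2(I_1-I_2)\Big)\\
&\le\frac{2\Theta G}{s^2}\,\frac{\rho_2-\rho_1}{\rho_1+\rho_2}
\big(q(\rho_1+\rho_2)^2-H\big).
\end{align*}
Since $v_1\cdot v_2\ge r_1^2$ and $m_{12}\ge0$, we have
$Z\ge pr_1^2+q(r_2^2-r_1^2)\ge q(2r_1^2+r_2^2)$. Therefore
\[
q(\rho_1+\rho_2)^2\le\tfrac32q(2\rho_1^2+\rho_2^2)\le\tfrac32s<\tfrac58s^2+1\le H .
\]
So increasing $r_1$ and decreasing $r_2$ with fixed product lowers $\Psi$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Scale $P$ to inradius one. Let it have $N'\le N$ faces, and take the cells of
Proposition~\ref{prop:cut}. By \eqref{eq:signs}, $A_0\le0$ and $2\pi A_1+12A_0<0$.
Lemma~\ref{lem:obtuse}, \eqref{eq:model} and \eqref{eq:exact} give
\begin{align*}
6\big(\mu|P|-15\T_\infty(P)\big)&\ge\sum_i\ell(\alpha_i,\Omega_i)
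\ge4\pi A_2+2\pi N'A_1+12(N'-2)A_0\\
&\ge12(N-2)\,\ell(\alpha_0,\Omega_0)=6\big(\mu|R|-15\T_\infty(R)\big).
\end{align*}
With $z=|P|/|R|$, this says that
\[
\T_\infty(P)\le\T_\infty(R)\big(1+\tfrac53(z-1)\big).
\]
Now $\T_\infty(R_{N,V})=z^{5/3}\T_\infty(R)$. Also $S(P)=3|P|$ and $S(R)=3|R|$, so
$\varrho=z^{-1/3}$. Hence $\T_\infty(P)\le\frac13(5\varrho^2-2\varrho^5)\T_\infty(R_{N,V})$,
which is \eqref{eq:global}.

In case of equality every cell is right and has the angles of $D_0$. There are then
$4\pi/\Omega_0=12(N-2)$ cells, so every triangle was split in
Proposition~\ref{prop:cut}. The faces and dihedral angles of $P$ are therefore
those of $R$, and $P$ is congruent to $R$. The converse is clear.
\end{proof}

\section{Local optimality among all convex polyhedra}\label{sec:local}

Let $\beta\in(0,\infty]$ and put
\[
\bar u=\frac{e_0}{15}=\frac1{|D_0|}\int_{D_0}u,\qquad\Lambda=\frac\mu{15}\le\frac53\bar u .
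\]
Insert $u(\cdot/t)$ in \eqref{eq:T}, and use $3t\le2+t^3$ and $3t^2\le1+2t^3$. This gives
\begin{equation}\label{eq:scaling}
\T_\beta(tR)\ge\T_\beta(R)+\Lambda\big(|tR|-|R|\big)\qquad(t>0).
\end{equation}
Our cells will overlap near the center, near the face axes, and near the segments
from the center to the vertices. The next two lemmas show that the mean energy
density exceeds $\Lambda$ in each of these places.

\begin{lemma}\label{lem:monotone}
In $D_0$ we have $u_1\ge0$, $u_2\ge0$ and $0\le u_3\le1-X_3$.
\end{lemma}

\begin{proof}
The solid $R$ lies in the slab $0<X_3<2$. The function
$\varphi=X_3-X_3^2/2+1/\beta$ is a supersolution, because $|\nabla\varphi|\le1\le\beta\varphi$
when $\beta<\infty$. Hence $0\le u\le\varphi$, and so $0\le u_3\le1$ on $\Gamma$.

Let $f$ be either $u$ or $-u-|X-O|^2/2$. We must show that all components $f_j$ of
$\nabla f$ are nonnegative. They are harmonic and belong to $H^1(D_0)$. On $\Gamma$
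we have $f_3\ge0$. For $j=1,2$ we have $\partial_\nu f_j+\beta f_j\ge0$ on $\Gamma$,
or $f_j\ge0$ there if $\beta=\infty$. On the lateral faces $\partial_\nu f=0$, which
reads $f_1=0$, $f_1/b_0=f_2/a_0$ and $f_2/a_0=f_3$, respectively.

Put $Y_j=\min\{f_j,0\}$. The field $Y$ satisfies the same three relations, so it is
tangent to each lateral face. There $Y\cdot\partial_\nu\nabla f=Y\cdot\nabla(\partial_\nu f)=0$.
On $\Gamma$ we have $Y\cdot\partial_\nu\nabla f\le0$. If $0\le\chi\le1$ is Lipschitz
and vanishes near the edge $[0,M]$, integration by parts gives
\[
\int_{D_0}\chi|\nabla Y|^2\le\int_{D_0}|D^2f|\,|Y|\,|\nabla\chi| .
\]
Let $\rho$ be the distance to the line of that edge. Hardy's inequality in
codimension two gives $Y/(\rho\log\rho)\in L^2(D_0\cap\{\rho<1/2\})$. Choose
$\chi\to1$ with $|\nabla\chi|\le1/(\rho|\log\rho|)$ and with $\nabla\chi$ supported
in shrinking neighborhoods of the edge. It follows that $Y$ is constant. Being
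tangent to all three lateral faces, it is zero.
\end{proof}

\begin{lemma}\label{lem:lines}
We have $\nabla u(O)=0$ and $2u(O)>\Lambda$. Moreover,
\begin{align}
\int_0^13t^2\big(2u-|\nabla u|^2\big)(tO)\dd t&>\Lambda,\label{eq:vertexline}\\
\int_0^1\big(2u-|\nabla u|^2\big)(b_0,a_0,t)\dd t-\beta u(K)^2&>\Lambda.\label{eq:axis}
\end{align}
\end{lemma}

\begin{proof}
By symmetry $\nabla u$ is parallel to $[0,O]$ on $[0,O]$, is parallel to $[K,O]$ on
$[K,O]$, and vanishes at $O$. Lemma~\ref{lem:monotone} gives $u(O)\ge\bar u$, so
$2u(O)>\Lambda$. Testing \eqref{eq:flux} with $X_3^2/2$ gives
\begin{equation}\label{eq:twentieth}
\frac1{|D_0|}\int_{D_0}X_3u_3=\frac1{20}.
\end{equation}

\emph{Proof of \eqref{eq:vertexline}.} Put $U(t)=u(tO)$ and $\bar U=\int_0^13t^2U\dd t$.
By \eqref{eq:twentieth}, integration along vertical segments, and Lemma~\ref{lem:monotone},
\[
\bar u+\frac1{20}=\frac1{|D_0|}\int_{D_0}\partial_3(X_3u)
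=\frac1{|D_0|}\int_{D_0}u(X_1,X_2,X_2/a_0)
\le\frac1{|D_0|}\int_{D_0}U(X_1/b_0)=\bar U .
\]
On the segment $\nabla u=u_3O$, and $|O|^2\le3$. Thus $0\le U'\le3(1-t)$ and
$|\nabla u|^2=u_3U'\le(1-t)U'$. Also $\bar U\ge\int_0^1(1-t^3)U'\dd t$. Therefore
\begin{align*}
\int_0^13t^2|\nabla u|^2\dd t-\frac{\bar U}3
&\le\frac13\int_0^1(1-t)(8t^2-t-1)U'\dd t\le\int_0^1(1-t)^2(8t^2-t-1)_+\dd t\\
&\le\int_0^{3/5}\Big(\frac35-\tau\Big)^2\Big(8\tau^2+\frac{27}5\tau\Big)\dd\tau
=0.079056<\frac1{12},
\end{align*}
where $t=2/5+\tau$. So the left side of \eqref{eq:vertexline} exceeds
$\frac53\bar U-\frac1{12}\ge\frac53\bar u\ge\Lambda$.

\emph{Proof of \eqref{eq:axis}.} Let $\Sigma$ be the triangle $MKO$, which lies in
the plane $X_1=b_0$. Since $u_1\ge0$ in $D_0$ and $u_1=0$ on $\Sigma$, we have
$u_{11}\le0$ on $\Sigma$. Hence
\[
-u_{22}-u_{33}\le1\quad\text{in }\Sigma .
\]
The normal derivative within $\Sigma$ vanishes on $[M,O]$ and on $[K,O]$. Multiply
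this inequality by each of the nonnegative functions $u$ and $X_2u_2+X_3u_3$, and
integrate by parts outside a small disk about $M$. The terms on the small arc tend
to zero along a sequence of radii, because $u$ is bounded and
$\nabla u\in L^2(\Sigma)$. If $I$ denotes the left side of \eqref{eq:axis}, we obtain
\[
\beta\int_{[M,K]}u^2\le\int_\Sigma u,\qquad
a_0I\ge4\int_\Sigma u-\beta\int_{[M,K]}u^2 .
\]
The divergence theorem for the field $uX$, Lemma~\ref{lem:monotone} and
\eqref{eq:twentieth} give
\[
b_0\int_\Sigma u=\int_{D_0}(3u+X\cdot\nabla u)\ge\frac{a_0b_0}6\Big(3\bar u+\frac1{20}\Big).
\]
Hence $I\ge\frac32\bar u+\frac1{40}$. The boundary part of $e_0$ is at least $k-1$,
so \eqref{eq:e0upper} gives $e_{\rm in}\le1+m\le5/3$. Since also $e_{\rm in}\le e_0$,
\[
15(I-\Lambda)\ge\frac{e_0}6-\frac{e_{\rm in}}3+\frac38\ge\frac38-\frac{e_{\rm in}}6>0 .\qedhere
\]
\end{proof}

Let $P$ be a convex polyhedron with at most $N$ faces that is close to $R$. Each
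face plane of $R$ is close to a face plane of $P$, so $P$ has exactly $N$ faces.
Since three faces meet at each vertex of $R$, the two polyhedra have the same
combinatorial type.

For a face $F$ of $P$, let $h_F$ be the signed distance to its plane, positive in
$P$. For an edge $E$ of $F$, let $h_{F,E}$ be the signed distance to the plane
through $E$ perpendicular to $F$, positive on the interior of $F$. Given weights
$w_F,w_{F,E}$ near one, define
\begin{equation}\label{eq:Q}
Q_{F,E}=\{X\in P:\ w_Fh_F\le w_{F'}h_{F'}\ \ \forall F',\quad
w_{F,E}h_{F,E}\le w_{F,E'}h_{F,E'}\ \ \forall E'\subset F\}.
\end{equation}
These sets tile $P$. Let $C_{F,E}\supset Q_{F,E}$ be the tetrahedron defined by
$h_F>0$ and three of the inequalities in \eqref{eq:Q}: the one for the other face
$F'$ containing $E$, and those for the two edges $E^\pm$ of $F$ adjacent to $E$. Its
vertices lie in $\overline P$, so it is contained in $\overline P$. Let $r_{F,E}$ be
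its height over $F$. The plane through its apex perpendicular to $E$ cuts it into
two right cells dilated by $r_{F,E}$.

\begin{lemma}\label{lem:heights}
For $P$ close to $R$, the weights can be chosen so that all the heights $r_{F,E}$
equal one number $r$. The weights and $r$ tend to one as $P\to R$.
\end{lemma}

\begin{proof}
Let $\omega$ be the dihedral angle of $C_{F,E}$ along $E$, and let $\phi^\pm$ be the
angles of its base at the endpoints of $E$. Then
\[
r_{F,E}=\frac{|E|\tan\omega}{\cot\phi^-+\cot\phi^+}.
\]
This is smooth in the face planes and the weights, and it equals one for $R$ with
unit weights. If $\theta$ is the dihedral angle of $P$ along $E$, then
$w_F\sin\omega=w_{F'}\sin(\theta-\omega)$. Analogous relations determine $\phi^\pm$.
In the variables $t=\log w$, the linearization of $\log r_{F,E}$ at $R$ is therefore
\[
c_1(t_{F'}-t_F)+c_2(t_{F,E^-}+t_{F,E^+}-2t_{F,E}),
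\]
with constants $c_1,c_2>0$ independent of $(F,E)$.

Impose $\sum_Ft_F=0$, and $\sum_{E\subset F}t_{F,E}=0$ for each $F$. With $\log r$
as a further unknown, the system $\log r_{F,E}=\log r$ is square. Its linearization
is injective. Indeed, summing all equations shows that the variation of $r$
vanishes. Summing over the edges of each face shows that $t_F$ is harmonic on the
connected adjacency graph of the faces, so $t_F=0$. Then $t_{F,E}$ is harmonic on
each cycle of edges, so it vanishes too. The implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By scaling we may assume that $R_{N,V}=R$. Let $P\to R$, and apply
Lemma~\ref{lem:heights}. Dilate once more, by $1/r$, so that the common height is
one. The Robin parameter becomes $\beta r$, and $P$ now has the volume of $r^{-1}R$.
From here on we write $\beta$ for the new parameter, and $u,\Lambda,\Phi$ refer to
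it. They depend continuously on the parameter, so the strict inequalities of
Proposition~\ref{prop:convex}(ii) and Lemma~\ref{lem:lines} hold uniformly.

Let $D_i$ be the $12(N-2)$ right cells obtained from the $C_{F,E}$, and let
$Q_i\subset D_i$ be the corresponding parts of the $Q_{F,E}$. Put
$\delta=\max_i|(\alpha_i,\gamma_i)-(\alpha_0,\gamma_0)|$, which tends to zero.

\emph{Step 1: the angle sums.} Each angle of a face is divided between two cells,
whose bases have angles $\pi/2-\alpha_i$ there. Summing over the faces gives
$\sum_i\alpha_i=2\pi N$.

The six cells at a vertex of $P$ cover a neighborhood of it in $P$. Their solid
angles there are $\omega_i+\gamma_i-\pi/2$, where $\omega_i$ is the dihedral angle
of $D_i$ along the edge of $P$. The solid angle of $P$ at the vertex is
$\sum\omega_i-\pi$. Hence these six angles $\gamma_i$ have sum at least $2\pi$.

So the mean of the $\alpha_i$ is $\alpha_0$, and the mean of the $\gamma_i$ is at
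least $\gamma_0$. By \eqref{eq:lagr}, Lemma~\ref{lem:hessian},
Proposition~\ref{prop:convex}(ii) and Taylor's formula,
\begin{equation}\label{eq:sum}
\sum_i\big(\Lambda|D_i|-\T_\beta^{\rm Mix}(D_i)\big)
\ge\frac1{90}\sum_i\Phi(\alpha_i,\gamma_i)\ge\Lambda|R|-\T_\beta(R)+c\delta^2 .
\end{equation}

\emph{Step 2: the overlaps.} For a polyhedral set $L\subset\overline P$ put
\[
J(L)=\int_L\big(2u_P-|\nabla u_P|^2-\Lambda\big)-\beta\int_{\overline L\cap\partial P}u_P^2 .
\]
We claim that $J(D_i\setminus Q_i)\ge0$ when $P$ is close to $R$. There are piecewise
affine maps $R\to P$ tending to the identity in the Lipschitz norm. After pulling
back by them, $u_P-u\to0$ in $H^1$. By elliptic regularity, the values and the
gradient of $u_P$ also converge locally uniformly away from the edges, up to the faces.

The set $D_i\setminus Q_i$ is cut off by the inequalities of \eqref{eq:Q} that were
omitted in defining $C_{F,E}$. In the regular configuration, an omitted inequality
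for an edge $E'$ is an equality on $\overline{D_0}$ only along $[K,O]$. An omitted
inequality for a face $F'$ is an equality only at $O$, unless $F'$ is the third face
at the vertex $0$, in which case it is an equality along $[0,O]$. Consequently
\[
D_i\setminus Q_i=L_1\cup L_2\cup L_3,
\]
where the three sets, which may be empty, have the following form.
\begin{itemize}
\item $L_1$ is a union of full vertical segments of $D_i$, all close to $[K,O]$.
\item $L_2$ is the part of $D_i$ in a cone whose vertex is the vertex of $P$
belonging to $D_i$. It is a union of segments close to $[0,O]$.
\item $L_3$ is disjoint from $L_1\cup L_2$ and lies within distance $o(1)$ of $O$.
\end{itemize}
The set $L_1\cap L_2$ also lies within distance $o(1)$ of $O$, so
$J(L_1\cap L_2)=o(|L_1|)$. By \eqref{eq:axis}, $J(L_1)\ge c'|L_1|$ with $c'>0$. By
the first assertion of Lemma~\ref{lem:lines}, $J(L_3)\ge0$.

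For $L_2$ use polar coordinates about its vertex $\mathbf v$. A point of $L_2$ at
distance $t$ from $\mathbf v$ is at distance at least $c't$ from $\partial P$. Since
$\nabla u_P$ is harmonic, the mean value inequality gives, on each ray,
\[
\int_0^\eta t^2|\nabla u_P|^2\dd t\le C\int_{P\cap B(\mathbf v,2\eta)}|\nabla u_P|^2 .
\]
By $H^1$ convergence, the right side is small when $\eta$ is small and $P$ is close
to $R$. Away from $\mathbf v$ the integrand converges uniformly, and $u_P\ge0$
everywhere. Hence \eqref{eq:vertexline} shows that every ray contributes positively,
and $J(L_2)\ge0$. The claim follows.

\emph{Step 3: conclusion.} The $Q_i$ tile $P$, and $u_P$ is a test function on each
$D_i$. By Step~2 and \eqref{eq:sum},
\begin{align*}
\T_\beta(P)-\Lambda|P|=\sum_iJ(Q_i)\le\sum_iJ(D_i)
&\le\sum_i\big(\T_\beta^{\rm Mix}(D_i)-\Lambda|D_i|\big)\\
&\le\T_\beta(R)-\Lambda|R|-c\delta^2 .
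\end{align*}
Since $|P|=|r^{-1}R|$, inequality \eqref{eq:scaling} gives
$\T_\beta(P)\le\T_\beta(r^{-1}R)-c\delta^2$.

Each edge length, face angle and dihedral angle of $P$ is a sum of two lengths or
angles of the cells $D_i$. So it differs from the corresponding quantity for $R$ by
$O(\delta)$. Assembling $P$ face by face shows that it is within Hausdorff distance
$O(\delta)$ of a congruent copy of $R$. Comparing volumes gives $r=1+O(\delta)$.
Undoing the dilation, we find $d(P)\le C\delta$, which completes the proof.
\end{proof}

\section{Small Robin parameters and the remaining problem}\label{sec:limits}

As $\beta\downarrow0$, one has $\T_\beta(P)=|P|^2/(\beta S(P))+O(1)$ for fixed $P$.
The argument in \cite[Section~6.2]{GHLY} applies in any dimension. The
Goldberg--Fejes T\'oth theorem is thus the endpoint $\beta=0$ of the global problem,
and Theorem~\ref{thm:global} settles the endpoint $\beta=\infty$ in the tangential class.

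Our global argument does not cover the whole range between them. For small $\beta$,
\eqref{eq:e0upper} gives $\mu=4k/3+O(1)<3k/2$. Then $\lambda<0$, and $\Phi$ is
negative on very wide cells, so it cannot lie above its tangent plane. The local
result is not affected, since it uses the Hessian only at the regular cell.

For polyhedra that are neither tangential nor close to $R$, the overlaps in
Section~\ref{sec:local} need not stay near the three sets of Lemma~\ref{lem:lines}.
A proof of the full conjecture along these lines would need a sharp comparison for
truncated cells. In the plane such comparisons are proved in \cite{W1,BBF,CCY}. We
have not obtained one in three dimensions.

\section*{Statement on the use of AI tools}
This manuscript was produced by an AI language model. The proofs rely on no machine
computation.

\end{document}
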